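\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,bbm,microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbbm{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
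\newcommand{\oX}{\overline{X}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oG}{\overline{G}}
\newcommand{\ocX}{\overline{\mathcal{X}}}
\newcommand{\ocY}{\overline{\mathcal{Y}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KSBA}{\mathrm{KSBA}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

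\title[Moduli of boundary polarized CY surface pairs]{A short construction of the moduli space of boundary polarized Calabi--Yau surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorem of Blum and Liu that boundary polarized CY surface pairs admit projective asymptotically good moduli spaces on which the Hodge line bundle is ample. The new point is that the data needed to recover an slc pair from its normalization is affine over the moduli stack, and so contributes no moduli along a complete curve. This replaces the case-by-case study of Type II and Type III pairs by one computation on a normal $\bG_m$-surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

KSBA theory compactifies the moduli of pairs with ample log canonical class \cite{Kol23}, and K-stability does the same for log Fano pairs \cite{Xu25}. The two theories meet at \emph{boundary polarized CY pairs}. Such a pair is a connected projective slc pair $(X,B+D)$, where $B$ and $D$ are effective $\bQ$-divisors, $D$ is $\bQ$-Cartier and ample, and $K_X+B+D\sim_\bQ0$. Lowering the coefficient of $D$ leads to the Fano side, and raising it leads to the KSBA side.

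Ascher, Bejleri, Blum, DeVleming, Inchiostro, Liu, and Wang \cite{ABB} constructed the moduli stack of these pairs and established its valuative properties. The components of the stack need not be quasi-compact, which led them to the following notion. A morphism $\cM\to M$ from an algebraic stack to an algebraic space is an \emph{asymptotically good moduli space} if $\cM$ is an increasing union of open substacks $\cU_1\subset\cU_2\subset\cdots$ such that every $\cU_i\to M$ is a good moduli space. They constructed such a space for degenerations of plane curve pairs. Blum and Liu \cite{BL24} then settled the general case in dimension two. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}
Let $\cM(\chi,N,\bfa,c)$ be a moduli stack of boundary polarized CY surface pairs $(X,B+D)$ with markings $B=\sum a_iB_i$ and $D=cD_1$ (see Section \ref{ss:stack}). We assume that each $a_i$ belongs to
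\[
\bfT:=\{\tfrac12,\tfrac23,\tfrac34,\ldots\}\cup\{1\},
\]
and we allow $B=0$. Let $\cM$ be the closure in this stack of the image of a finite type scheme, and let $\cM^{\CY}$ be the seminormalization of $\cM$. Inside $\cM^{\CY}$ we have the locus $\cM^{\K}$ where $(X,B+(1-\varepsilon)D)$ is K-semistable and the locus $\cM^{\KSBA}$ where $(X,B+(1+\varepsilon)D)$ is slc, in both cases for $0<\varepsilon\ll1$. Their good moduli spaces are denoted by $M^{\K}$ and $M^{\KSBA}$.

\begin{thm}[{\cite[Theorems 1.1 and 6.1]{BL24}}]\label{t:main}
The stack $\cM^{\CY}$ has an asymptotically good moduli space $\phi:\cM^{\CY}\to M^{\CY}$, and $M^{\CY}$ is a seminormal projective scheme. Moreover:
\begin{enumerate}
\item Every morphism from $\cM^{\CY}$ to an algebraic space factors uniquely through $\phi$.
\item The map $\phi$ identifies $M^{\CY}(\bk)$ with the set of S-equivalence classes in $\cM^{\CY}(\bk)$.
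\item The open immersions $\cM^{\K}\hookrightarrow\cM^{\CY}\hookleftarrow\cM^{\KSBA}$ descend to projective morphisms
\[
M^{\K}\to M^{\CY}\leftarrow M^{\KSBA},
\]
and these are birational if the klt pairs are dense in $\cM$.
\item The Hodge line bundle descends to an ample $\bQ$-line bundle on $M^{\CY}$.
\end{enumerate}
\end{thm}

\subsection{Sketch of proof}
We keep the framework of \cite{ABB,BL24}. Bounding a local Cartier index gives open substacks $\cM_m\subset\cM^{\CY}$ with proper good moduli spaces $M_m$ for $m\gg0$. One has to show that the $M_m$ stabilize and that the Hodge line bundle is ample on them. Both follow from the next statement. Here the \emph{source} of a non-klt pair is a minimal lc center on a dlt modification, so it is a curve pair (Type II) or a point (Type III).

\begin{thm}\label{t:key}
Let $\bk\subset\bK$ be an extension of algebraically closed fields of characteristic $0$ and finite transcendence degree. Let $(X,B+D)$ be a non-klt boundary polarized CY surface pair over $\bK$ such that $B$ has coefficients in $\bfT$. If its source is defined over $\bk$, then it has a test configuration whose central fiber is defined over $\bk$.
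\end{thm}

The corresponding results are the longest part of \cite{BL24}. There, polystable Type II pairs are described by running two minimal model programs and analyzing blowups of Seifert bundles. Type III pairs are sorted into five cases according to their conductor, and in each case degenerations of the components are chosen so that they match along the double curves.

We avoid the matching problem by reducing Theorem \ref{t:key} to normal pairs (Proposition \ref{p:normalization}). We may assume that $\bK$ has transcendence degree one, so the pair is the geometric generic fiber of a family over a \emph{complete} curve $C$. Suppose the theorem holds for the components of the normalization. Then the normalized family gives a constant map from $C$ to a good moduli space $V$. Recording the conductor and an automorphism of its normalization produces a second good moduli space $W$, which is \emph{affine} over $V$. So $C\to W$ is constant too, and the Hilbert--Mumford criterion supplies a test configuration that respects the gluing.

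We are then free to normalize after each degeneration. Degenerating along arbitrary lc places leads to a toric pair or to a Type II pair with a $\bG_m$-action. In the second case we cut the surface at weight zero, and read off from the section ring that each piece is defined over $\bk$.

\subsection{Relation to earlier work}
No result of \cite{BL24} is assumed here. We use the same foundational results of \cite{ABB} as that paper does. They hold in every dimension and are stated in Section \ref{s:prelim}.

Sections \ref{s:nonnormal} and \ref{s:normal} replace \cite[Sections 4 and 5]{BL24} and the results on test configurations proved in \cite[Section 2.7]{BL24}. The arguments of Blum and Liu give more than Theorem \ref{t:main} needs, namely explicit degenerations for arbitrary coefficients of $B$, and we do not recover these. The ideas in Sections \ref{s:index} and \ref{s:agm} are theirs, in particular the use of index one covers and the deduction of properness from KSBA moduli. The reductions in Sections \ref{ss:stack} and \ref{ss:KKSBA} also follow their paper. Our one change in Section \ref{s:index} is to bound the index of $ND$, which makes markings and base change for rounded pluricanonical sheaves unnecessary there.

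As far as we know, Proposition \ref{p:normalization} and its proof are new. For stable pairs, the analogous and easier fact is that a normalization has only finitely many gluings, which is used for instance in \cite{MZ23}. Enlarging a torus by repeated degeneration is a familiar device in K-stability \cite{LWX21}. See \cite[Proposition 8.17]{ABB} and \cite{BL26} for related degenerations of normal CY pairs. The cut is an algebraic form of Lerman's construction \cite{Ler95}, and the description of a $\bG_m$-surface by divisors on a curve is classical \cite{FZ03}. Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25} have constructed Hodge-theoretic compactifications of moduli spaces of CY varieties in all dimensions. We do not use their results.

\subsection{Structure of the paper}
Section \ref{s:prelim} collects definitions and quoted results. Section \ref{s:index} constructs good moduli spaces for pairs of bounded index. Sections \ref{s:nonnormal} and \ref{s:normal} prove Theorem \ref{t:key}, and Section \ref{s:agm} deduces Theorem \ref{t:main}.

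\section{Preliminaries}\label{s:prelim}

The ground field $\bk$ is algebraically closed of characteristic $0$, and $\bK$ denotes an algebraically closed extension of $\bk$. An object over $\bK$ is \emph{defined over $\bk$} if it is isomorphic to the base change of one over $\bk$. Valuative criteria refer to DVRs essentially of finite type over $\bk$. We use the terminology of \cite{Kol13,Kol23}. All boundary polarized CY pairs below have dimension two.

\subsection{Pairs and families}
Let $(X,B+D)$ be a boundary polarized CY pair. We call $B$ its \emph{log Fano boundary}, and we say that the pair is \emph{standard} if the coefficients of $B$ lie in $\bfT$. The normalization is written $(\oX,\oG+\oB+\oD)$, where $\oG$ is the conductor. Its connected components are boundary polarized CY pairs with log Fano boundary $\oG+\oB$, and they are standard if $(X,B+D)$ is. The normalization of $\oG$ carries the gluing involution $\tau$.

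When $X$ is normal, $A_{X,B+D}$ denotes the log discrepancy. An \emph{lc place} is a prime divisor over $X$ with $A_{X,B+D}=0$, which we identify with its valuation. An lc place is monomial on every log resolution. Taking the resolution equivariant shows that lc places are invariant under any torus acting on the pair.

A \emph{family} of boundary polarized CY pairs over a regular scheme $T$ is a projective locally stable morphism $(X,B+D)\to T$ with connected fibers such that $K_{X/T}+B+D\sim_{\bQ,T}0$ and $D$ is $\bQ$-Cartier and relatively ample.

\begin{thm}\label{t:kollar}
Let $(X,\Delta)\to T$ be a morphism to a regular scheme essentially of finite type over $\bk$.
\begin{enumerate}
\item {\rm\cite[Theorems 2.3 and 4.54]{Kol23}} Suppose $T$ is local with regular parameters $w_1,\ldots,w_d$. Near the closed fiber, the morphism is locally stable if and only if $(X,\Delta+\dv(w_1\cdots w_d))$ is slc.
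\item {\rm\cite{Kol14}} If $T$ is a curve, $X$ is normal, and the morphism is locally stable, then every reduced divisor contained in $\lfloor\Delta\rfloor$ is flat over $T$ with reduced fibers.
\end{enumerate}
\end{thm}

\subsection{Good moduli spaces}
A good moduli space $\pi:\cU\to U$ of a finite type stack is surjective, closed, and universal for maps to algebraic spaces. Good moduli spaces are compatible with products, with base change on $U$, and with passing to closed substacks \cite{Alp13}. We write $\Theta_\bK:=[\bA^1_\bK/\bG_m]$.

\begin{thm}\label{t:gms}
Let $\cU$ be an algebraic stack of finite type over $\bk$ with affine diagonal.
\begin{enumerate}
\item {\rm\cite[Theorem A]{AHLH23}} If $\cU$ is S-complete and $\Theta$-reductive, then it has a separated good moduli space.
\item {\rm\cite[Lemma 4.14 and Theorem 4.16]{Alp13}} If $\cU$ has a good moduli space $U$ and $\cW\to\cU$ is affine (resp., finite), then $\cW$ has a good moduli space that is affine (resp., finite) over $U$.
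\item {\rm\cite[Lemma 3.24]{AHLH23}} If $\pi:\cU\to U$ is a good moduli space and $x\in\cU(\bK)$, then some morphism $\Theta_\bK\to\cU$ sends $1$ to $x$ and $0$ to the unique closed point of the fiber over $\pi(x)\in U(\bK)$.
\end{enumerate}
\end{thm}

The hypothesis of (1) is the following. Let $\cO$ be a DVR with uniformizer $\varpi$, and let $T$ be $\Spec\cO[s,t]/(st-\varpi)$ or $\Spec\cO[t]$, where $s$ and $t$ have $\bG_m$-weights $1$ and $-1$. Then every morphism $[(T\setminus0)/\bG_m]\to\cU$ extends uniquely over the closed fixed point $0\in T$. Note that $T$ is regular of dimension two at $0$.

In (3), if $\pi(x)$ comes from a $\bk$-point of $U$, then the closed point in question is defined over $\bk$. Indeed, it is the base change of the closed point of the fiber over that $\bk$-point.

\subsection{Moduli stack}\label{ss:stack}
Fix a function $\chi$, an integer $N\geq1$, and coefficients $\bfa=(a_1,\ldots,a_l)$ and $c$ in $\frac1N\bZ_{>0}$. An object of $\cM(\chi,N,\bfa,c)$ over $T$ consists of a flat projective morphism $X\to T$ and K-flat relative Mumford divisors $B_1,\ldots,B_l,D_1$. Setting $B=\sum a_iB_i$ and $D=cD_1$, we require:
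\begin{itemize}
\item[(a)] the fibers $(X_t,B_t+D_t)$ are boundary polarized CY pairs;
\item[(b)] $\omega_{X/T}^{[N]}(N(B+D))$ is the pullback of a line bundle on $T$, called the \emph{Hodge line bundle};
\item[(c)] for $j,q\in\bZ$ with $j\bfa\in\bZ^l$, the sheaf $\omega_{X/T}^{[j]}(jB+qD_1)$ is flat over $T$ and commutes with base change;
\item[(d)] $\chi(X_t,\omega_{X_t}^{[-j]}(-jB_t))=\chi(j)$ for $j\geq0$ with $j\bfa\in\bZ^l$.
\end{itemize}
The case $l=1$ is the stack of \cite{ABB}. We mostly work with the reduced stack
\[
\cP=\cP(\chi,N):=\cM(\chi,N,\tfrac1N,\tfrac1N)_{\rm red},
\]
whose geometric points are pairs with no extra marking. Every boundary polarized CY pair lies in some $\cP(\chi,N)$.

\begin{thm}[{\cite[Theorem 1.1, Lemmas 2.11 and 3.3]{ABB}}]\label{t:stack}
The stack $\cP$ is algebraic and locally of finite type with affine diagonal. It is S-complete and $\Theta$-reductive. A family in $\cP$ over a punctured smooth curve extends over the puncture after a finite base change. Finally, a family of boundary polarized CY pairs over a DVR or a connected smooth curve satisfies {\rm(b)--(d)} if its generic fiber does.
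\end{thm}

\begin{lem}\label{l:marking}
If $N$ divides $N'$, then the morphism $\cM(\chi,N,\bfa,c)\to\cM(\chi,N',\frac1{N'},\frac1{N'})$ that remembers only $X$, $N'B$, and $N'D$ is finite.
\end{lem}

\begin{proof}
The morphism exists because sums of K-flat divisors are K-flat. Lifting a family over $T$ means choosing K-flat divisors $B_i$ and $D_1$ with $\sum N'a_iB_i=N'B$ and $N'cD_1=N'D$ such that (b)--(d) hold. These divisors have bounded degree, so they are parametrized by a separated $T$-scheme of finite type \cite[Theorem 7.3]{Kol23}. Conditions (b)--(d) are represented by a monomorphism of finite type \cite[Proof of Proposition 3.9]{ABB}. A given pair has finitely many markings, so the morphism is quasi-finite. Over a DVR, a marking of the generic fiber extends uniquely by taking closures, and (b)--(d) persist by Theorem \ref{t:stack}. So the morphism is also proper.
\end{proof}

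\begin{lem}\label{l:bounded}
For each positive multiple $q$ of $N$, the locus in $\cP$ where $qD$ is Cartier is of finite type.
\end{lem}

\begin{proof}
By \cite[Theorem 1.9]{Fuj17}, or by \cite{Kol85}, a fixed multiple $L$ of $qD\sim-q(K_X+B)$ is very ample. By Riemann--Roch, $\chi$ determines $L^2$ and $K_X\cdot L$, hence the degrees of $B$ and $D$. The locus with these data fixed is of finite type by \cite[Proposition 3.9]{ABB}.
\end{proof}

The standard pairs form a constructible subset of $\cP$. It is stable under specialization, since the only sum of two or more elements of $\bfT$ that does not exceed $1$ is $\frac12+\frac12$. We write
\[
\cS=\cS(\chi,N)\subset\cP
\]
for the resulting reduced closed substack.

\subsection{Test configurations}
A \emph{test configuration} of $(X,B+D)$ is a $\bG_m$-equivariant family of boundary polarized CY pairs over $\bA^1$ whose fiber over $1$ is $(X,B+D)$. Equivalently, it is a morphism from $\Theta$ to the moduli stack sending $1$ to the given pair. If the central fiber is $(X_0,B_0+D_0)$, we write $(X,B+D)\rightsquigarrow(X_0,B_0+D_0)$. Two pairs are \emph{S-equivalent} if they have test configurations with isomorphic central fibers.

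\begin{thm}\label{t:tc}
Let $(X,B+D)$ be a boundary polarized CY pair over $\bK$.
\begin{enumerate}
\item {\rm\cite[Proposition 4.9]{ABB}} Suppose $X$ is normal and $v_1,\ldots,v_s$ are lc places. For $q$ sufficiently divisible, set $R_j:=H^0(X,\cO_X(jqD))\subset\bK(X)$ and $R:=\bigoplus_{j\geq0}R_j$. Then the filtration
\[
F^\mu R_j:=\{f\in R_j\mid v_i(f)\geq\mu\text{ for all }i\}
\]
has a finitely generated Rees algebra, whose $\Proj$ is a test configuration with central fiber $\Proj\gr_FR$.
\item {\rm\cite[Proposition 2.12]{ABB}} Let $\ocY$ be a test configuration of $(\oX,\oG+\oB+\oD)$. If $\tau\times{\rm id}$ extends to the normalization of the closure of $\oG\times\bG_m$ in $\ocY$, then $\ocY$ is the normalization of a test configuration of $(X,B+D)$.
\end{enumerate}
\end{thm}

In \cite{ABB}, the filtration in (1) is written for sections and involves a shift by $jqA_{X,B}(v_i)$. The shift disappears when sections are regarded as rational functions, since $A_{X,B}(v_i)=v_i(D)$.

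\subsection{Source}
A klt pair is its own \emph{source} and has \emph{Type I}. For any other boundary polarized CY pair, choose a component of the normalization, a dlt modification of it, and a minimal lc center on the latter. This center, with its different, is the \emph{source}. It does not depend on the choices \cite[Lemma 8.2]{ABB}. The pair has \emph{Type III} if the source is a point, and \emph{Type II} if it is a klt CY curve pair $(E,\Delta)$. In Type II, either $E\simeq\bP^1$ and $\Delta\neq0$, or $E$ has genus one and $\Delta=0$.

A normal Type III pair has infinitely many lc places, obtained by blowing up nodes of the reduced boundary on a dlt modification. For a normal Type II pair the dlt modification is plt, so every lc place is a curve on it and computes the source.

\begin{thm}\label{t:source}
\hfill
\begin{enumerate}
\item {\rm\cite[Propositions 8.7 and 8.8]{ABB}} S-equivalent pairs have isomorphic sources. The loci $\cP^{\rm I}\subset\cP^{\rm I+II}$ of pairs of Type I, and of Type I or II, are open in $\cP$.
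\item {\rm\cite[Theorem 8.15]{ABB}} If $\cZ\subset\cP$ is the closure of a locally closed substack of finite type, then $\cZ\cap\cP^{\rm I+II}$ is of finite type.
\item {\rm\cite[14.9, 14.10, and Theorem 14.13]{ABB}} Suppose a finite type locally closed substack of $\cP$ has a proper good moduli space $Z$. Then a power of the Hodge line bundle descends to a line bundle $L$ on $Z$. If each source occurs, up to isomorphism, at only finitely many points of $Z(\bk)$, then $L^{\dim Y}\cdot Y>0$ for every irreducible closed $Y\subset Z$.
\end{enumerate}
\end{thm}

\subsection{K-moduli and KSBA substacks}\label{ss:KKSBA}
Define $\cP^{\K}$ and $\cP^{\KSBA}$ as in the introduction. The next statement is known; see \cite{KX20,Bir22,Bir23} for $\cP^{\KSBA}$ and \cite{ADL24,Zho23} for $\cP^{\K}$. The latter references assume $B=0$, so we include the reduction to the theories with fixed coefficients.

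\begin{thm}\label{t:KKSBA}
The substacks $\cP^{\K}$ and $\cP^{\KSBA}$ of $\cP$ are open and of finite type, and they have projective good moduli spaces.
\end{thm}

\begin{proof}
Since $(X,B+D)$ is slc and CY, either condition for one value of $\varepsilon$ implies the same condition for smaller values. So both loci are increasing unions of open substacks.

The locus $\cP^{\KSBA}$ is bounded by \cite{Bir22,Bir23}. Take a pair in $\cP^{\K}$, set $v=D^2$, and let $F$ be a prime divisor over $X$ with $a:=A_{X,B}(F)<1/N$. Then $F$ is exceptional and $A_{X,B+D}(F)=0$, so $A_{X,B+(1-\varepsilon)D}(F)=\varepsilon a$. Let $-e$ be the self-intersection of $F$ on the model that extracts only $F$. Adjunction gives $ae\leq2$, and K-semistability gives
\[
a\geq\frac1v\int_0^\infty\vol(D-tF)\,dt\geq\frac1v\int_0^{\sqrt{v/e}}(v-et^2)\,dt=\frac23\sqrt{v/e}.
\]
Hence $a\geq2v/9$. By \cite{Ale94}, the klt surfaces $X$ are bounded, and so are the orders of their local class groups. Thus Lemma \ref{l:bounded} applies.

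It follows that a single small rational $\varepsilon$ works for all pairs. Sending $(X,B+D)$ to $(X,B+(1\mp\varepsilon)D)$ gives a representable quasi-finite morphism to a K-moduli or KSBA stack, and these have projective good moduli spaces \cite{Xu25,Kol23,KP17}. By Theorem \ref{t:gms}(2), it is enough to see that the morphism is proper. On the KSBA side, this follows from \cite[Lemma 7]{KX20}. On the Fano side, let $(X,B+(1-\varepsilon)D)$ be a K-semistable family over a DVR with generic fiber in $\cP^{\K}$. Its closed fiber $X_0$ is integral, so $N(K_X+B+D)\sim0$ and $D$ is ample. If $\varepsilon$ is small in terms of $N$, then $(X,B+D+X_0)$ is lc by \cite[Theorem 1.1]{HMX14}. So the family lies in $\cP^{\K}$.
\end{proof}

\section{Cartier index and moduli spaces}\label{s:index}

In this section, we exhaust $\cS$ by open substacks that have good moduli spaces. The method is that of \cite[Theorem 3.5]{BL24}.

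\begin{defn}
For $m\geq1$, let $\cS_m\subset\cS$ be the locus of pairs such that the Weil divisor $ND$ has Cartier index at most $m$ at every point.
\end{defn}

By condition (c), the Cartier index of $ND$ at a point of a family is the same on the total space and on the fiber. Hence $\cS_m$ is open. It is of finite type by Lemma \ref{l:bounded}, and $\cS=\bigcup_m\cS_m$.

\begin{thm}\label{t:Sm}
Each $\cS_m$ has a separated good moduli space $S_m$.
\end{thm}

The theorem rests on the fact that the index cannot jump at an isolated point of a regular surface.

\begin{prop}\label{p:index}
Let $0\in T$ be a regular local scheme of dimension two, essentially of finite type over $\bk$, and let $(X,B+D)\to T$ be a family in $\cS$. For each closed point $x\in X_0$, there is a point $x'\in X\setminus X_0$ at which $ND$ has the same Cartier index as at $x$.
\end{prop}

\begin{proof}
We may assume $x\in\Supp D$. Let $r$ be the least positive integer such that $r(K_X+B)$ is Cartier at $x$. As $ND\sim-N(K_X+B)$, it is enough to find $x'$ with the same value of $r$.

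Since $B$ has coefficients in $\bfT$, we can form the index one cover \cite[2.49 and 2.50]{Kol13}
\[
\tX=\Spec A,\qquad A=\bigoplus_{i=0}^{r-1}A_i,\qquad A_i=\cO_X(iK_X+\lfloor iB\rfloor)_x.
\]
For $0<i<r$, the ideal $A_iA_{r-i}\subset A_0$ vanishes exactly where $i(K_X+B)$ is not Cartier. So $A$ is a $\bZ/r$-graded local ring of dimension four, whose maximal ideal $\fm$ contains $A_i$ for $i\neq0$. The pullback of $K_X+B$ is a Cartier divisor $K_{\tX}+\tB$ with $\tB$ reduced. Let $\tD$ be the pullback of $D$, and let $w_1,w_2$ be regular parameters on $T$. Applying Theorem \ref{t:kollar}(1) on $X$ and then on $\tX$ shows that the fiber $(\tX_0,\tB_0+\tD_0)$ is slc, where $\tX_0=\Spec A/(w_1,w_2)$.

We claim that $\tX_0$ has embedding dimension at most three. The $\bQ$-Cartier divisor $\tD_0$ passes through the closed point. So the log discrepancies of $(\tX_0,\tB_0)$ over that point are positive, and they are integers. Thus the normalization of $(\tX_0,\tB_0)$, with the conductor included in the boundary, is canonical. By \cite[Theorem 4.5]{KM98}, it is either Du Val with empty boundary or smooth with smooth boundary. So $\tX_0$ is geometrically a smooth, Du Val, normal crossing, or pinch point (cf.\ \cite[Section 4]{KSB88}), which proves the claim.

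Choose homogeneous $z_1,z_2,z_3$ with $\fm=(w_1,w_2,z_1,z_2,z_3)$, and set $I=(z_1,z_2,z_3)$. By Nakayama's lemma, $(A/I)_i=0$ for $i\neq0$. Since $\dim A/I\geq1$, there is a prime $\fp\neq\fm$ containing $I$. It cannot contain both $w_1$ and $w_2$, so its image $x'$ lies outside $X_0$. It contains $A_iA_{r-i}$ for $0<i<r$, so $K_X+B$ has index $r$ at $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sm}]
In the extension problems of Theorem \ref{t:gms}(1), a map to $\cS_m$ extends uniquely to $\cP$ by Theorem \ref{t:stack}. The extension lands in the closed substack $\cS$, and then in $\cS_m$ by Proposition \ref{p:index}.
\end{proof}

\section{Non-normal surface pairs}\label{s:nonnormal}

In this section, we show that the conclusion of Theorem \ref{t:key} can be checked on the normalization.

\begin{defn}
A boundary polarized CY pair over $\bK$ \emph{degenerates to $\bk$} if it has a test configuration whose central fiber is defined over $\bk$.
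\end{defn}

\begin{lem}\label{l:criterion}
A pair $x\in\cS(\bK)$ degenerates to $\bk$ if and only if its image in $S_m(\bK)$ comes from $S_m(\bk)$ for $m\gg0$. In particular, if $x\rightsquigarrow x_0$ and $x_0$ degenerates to $\bk$, then so does $x$.
\end{lem}

\begin{proof}
A test configuration of $x$ lies in $\cS_m$ for $m\gg0$, and all of its fibers have the same image in $S_m$. This gives one implication. The other is Theorem \ref{t:gms}(3).
\end{proof}

\begin{prop}\label{p:normalization}
Assume that $\bK$ has transcendence degree one over $\bk$, and let $(X,B+D)$ be a standard pair over $\bK$. If each connected component of $(\oX,\oG+\oB+\oD)$ degenerates to $\bk$, then so does $(X,B+D)$.
\end{prop}

\begin{proof}
We may assume that $X$ is not normal. Let $G_1,\ldots,G_s$ be the irreducible components of $\oG$. They are at worst nodal by \cite[Theorem 2.31]{Kol13}. A node of $G_j$ would contribute two points with coefficient one to the different on its normalization, which is impossible because $(K_{\oX}+\oG+\oB)\cdot G_j<0$. So the $G_j$ are smooth, and $\tau$ is an involution of $\bigsqcup_jG_j$. We will twice use the following consequence of Serre's criterion.
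\begin{itemize}
\item[$(*)$] A flat family of reduced curves over a smooth curve has normal total space if its generic fiber is smooth.
\end{itemize}

\medskip\noindent\emph{Step 1: A family over a complete curve.}
Spread the pair out over an open curve whose function field has algebraic closure $\bK$. By Theorem \ref{t:stack}, the finitely many missing fibers can be filled in after a finite cover. We obtain a smooth projective curve $C$ and a family $(\cX,\cB+\cD)\to C$ with geometric generic fiber $(X,B+D)$. We may assume that the $G_j$ and the components of $\oX$ are defined over $\bk(C)$.

By Theorem \ref{t:kollar}(1), each connected component of the normalization $\ocX$ is a family of standard pairs over $C$. It gives a map from $C$ to $\cS_m(\chi_i,N)$ for some $\chi_i$ and all $m\gg0$. Set
\[
\cV:=\prod_i\cS_m(\chi_i,N),\qquad V:=\prod_iS_m(\chi_i,N).
\]
By the hypothesis and Lemma \ref{l:criterion}, we can fix $m$ so that $C\to\cV\to V$ is constant.

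Let $\cG_j\subset\ocX$ be the closure of $G_j$. It is flat over $C$ with reduced fibers by Theorem \ref{t:kollar}(2), and so it is normal by $(*)$. Hence $\bigsqcup_j\cG_j$ is the normalized conductor of $\cX$, and $\tau$ extends to an involution of $\bigsqcup_j\cG_j$ over $\cX$.

\medskip\noindent\emph{Step 2: Gluing data is affine.}
Consider the relative Hilbert scheme over $\cV$ of the disjoint union of the universal surfaces. The subschemes $\cG_1,\ldots,\cG_s$ lift $C\to\cV$ to its $s$-fold fiber power. Let $\cH$ be the reduced closure of the image of $C$, and let $\Gamma_1,\ldots,\Gamma_s$ be the universal subschemes over $\cH$. The morphism $\cH\to\cV$ is representable and proper.

We claim that it is finite. Every $\bk$-point of $\cH$ is the special point of a map from a smooth curve whose other points correspond to general points of $C$. By Theorem \ref{t:kollar}(2) applied over that curve, the fiber of $\Gamma_j$ at the given point is a reduced curve contained in the reduced part of the log Fano boundary. A pair contains only finitely many such curves, and the claim follows.

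Put $\Gamma:=\bigsqcup_j\Gamma_j$. For $q$ sufficiently divisible, $q\cD$ is Cartier on $\cX$, and $q$ times the universal polarizing divisor restricts to a relatively very ample line bundle on $\Gamma\to\cH$ without higher cohomology. Its pushforward $\cF$ is a vector bundle on $\cH$, and $\Gamma\subset\bP(\cF)$. Let
\[
\cW\subset{\rm GL}(\cF)
\]
be the stabilizer of $\Gamma$, which is closed because $\Gamma$ is flat over $\cH$. Then $\cW\to\cH\to\cV$ is affine and of finite type. By Theorem \ref{t:gms}(2), $\cW$ has a good moduli space $W$ that is affine over $V$.

\medskip\noindent\emph{Step 3: The test configuration.}
The involution $\tau$ acts on the pullback of $\cO_{\cX}(q\cD)$ to $\bigsqcup_j\cG_j$, so it lifts $C\to\cH$ to a morphism $C\to\cW$. The image of $C$ in $W$ lies in one fiber of $W\to V$. This fiber is affine and $C$ is complete, so $C\to W$ is constant.

By Theorem \ref{t:gms}(3), there is a morphism $\Theta_\bK\to\cW$ that sends $1$ to the geometric generic point of $C$ and $0$ to a point defined over $\bk$. It consists of a test configuration $\ocY$ of $(\oX,\oG+\oB+\oD)$, flat invariant subschemes $\Gamma_j\subset\ocY$ extending the $G_j$, and an equivariant automorphism of $\Gamma=\bigsqcup_j\Gamma_j$ extending $\tau$. The scheme $\Gamma$ is normal by $(*)$. So Theorem \ref{t:tc}(2) gives a test configuration $\cY$ of $(X,B+D)$ with normalization $\nu:\ocY\to\cY$.

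\medskip\noindent\emph{Step 4: The central fiber.}
Write $(X_0,B_0+D_0)$ and $(\oX_0,\sum_j\Gamma_{j,0}+\oB_0+\oD_0)$ for the central fibers of $\cY$ and $\ocY$. The second pair is defined over $\bk$, together with the curves $\Gamma_{j,0}$ and the involution $\tau_0$ of $\Gamma_0$. It remains to recover the first pair from these data.

Let $\cO^-$ be the $\tau$-anti-invariant summand of the pushforward of $\cO_\Gamma$ to $\cY$. Since $\cY$ is demi-normal, the map $f\mapsto f|_\Gamma-\tau^*(f|_\Gamma)$ gives an exact sequence
\[
0\to\cO_{\cY}\to\nu_*\cO_{\ocY}\to\cO^-.
\]
The last arrow is surjective away from the images of $\Gamma_i\cap\Gamma_j$ for $i\neq j$. These images meet $X_0$ in a finite set, because the curves $\Gamma_{j,0}$ have no common components. As $\cO^-$ is flat over $\bA^1$, the sequence remains exact on $X_0$ away from this finite set. Since $X_0$ is $S_2$, it remains exact on all of $X_0$. Therefore, if $nD_0$ is Cartier,
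\[
H^0(X_0,\cO(nD_0))=\{f\in H^0(\oX_0,\cO(n\oD_0))\mid f|_{\Gamma_0}\text{ is $\tau_0$-invariant}\}.
\]
Here $f$ is a rational function, and it can be restricted to $\Gamma_0$ because $\oD_0$ contains no component of $\Gamma_0$. The right-hand sides form a graded subring defined over $\bk$. So the morphism $\oX_0\to X_0$ is defined over $\bk$, and hence so are the images $B_0$ and $D_0$ of $\oB_0$ and $\oD_0$.
\end{proof}

\section{Normal surface pairs}\label{s:normal}

In this section, we prove Theorem \ref{t:key}. We first record the log discrepancies on a $\bG_m$-surface.

\subsection{Invariant valuations}
Let $(X,B+D)$ be a normal boundary polarized CY pair over $\bK$ with a faithful $\bG_m$-action. Then $\bK(X)=\bK(E)(u)$, where $\bK(E)$ is the field of invariants, $E$ is a smooth projective curve, and $u$ has weight one. An invariant divisorial valuation $v$ with value group $\bZ$ has the form
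\begin{equation}\label{e:val}
v\Big(\sum_\lambda f_\lambda u^\lambda\Big)=\min_\lambda\,\{a\ord_p(f_\lambda)+b\lambda\}\qquad(f_\lambda\in\bK(E)),
\end{equation}
where $p\in E$, and $a\geq0$ and $b$ are coprime integers. We write $v_\pm$ for the valuations with $(a,b)=(0,\pm1)$. If $a>0$, we say that $v$ \emph{lies over} $p$.

\begin{lem}\label{l:Gm}
There is a $\bQ$-divisor $\Delta$ on $E$ such that the valuation \eqref{e:val} has log discrepancy
\[
A_{X,B+D}(v)=a(1-\coeff_p\Delta).
\]
In particular, $v_+$ and $v_-$ are lc places. If the pair has Type II, then its source is $(E,\Delta)$.
\end{lem}

\begin{proof}
Choose $N$ and a rational $N$-canonical form $\omega$ with $\dv(\omega)=-N(B+D)$. A prime divisor $F$ over $X$ has log discrepancy $1+\frac1N\ord_F\omega$. Since $\omega$ is unique up to a scalar, it is an eigenvector for $\bG_m$. So
\[
\omega=u^e\,\eta\otimes(du/u)^{\otimes N}
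\]
for some integer $e$ and some rational $N$-canonical form $\eta$ on $E$. The log discrepancies of $v_\pm$ are $\pm e/N$, which forces $e=0$.

Set $\Delta:=-\frac1N\dv(\eta)$. Then $(X,B+D)$ is crepant birational to
\[
(E\times\bP^1,\ \Delta\times\bP^1+E\times\{0,\infty\}),
\]
on which \eqref{e:val} is monomial. This gives the formula. Finally, $\eta$ is the residue of $\omega$ along $v_+$, so $\Delta$ is the different on that lc place.
\end{proof}

\subsection{Fields of definition}

\begin{proof}[Proof of Theorem \ref{t:key}]
It is enough to treat the case of transcendence degree one. Indeed, choose an algebraically closed intermediate field $\bk'$ over which $\bK$ has transcendence degree one. By that case, the pair has a test configuration whose central fiber comes from a pair over $\bk'$. The source of the latter is still defined over $\bk$, so we conclude by induction and Lemma \ref{l:criterion}.

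By Lemma \ref{l:criterion} and Proposition \ref{p:normalization}, we may now \emph{replace} the pair at any time by the components of the normalized central fiber of any test configuration. These are again standard and have the same source, by Theorem \ref{t:source}(1). In particular, we may assume that $X$ is normal. We use the ring $R$ of Theorem \ref{t:tc}(1).

\medskip\noindent\emph{Step 1: Enlarging the torus.}
Let $\bT$ be a torus acting faithfully on the pair, initially the trivial one. Suppose that some lc place $v$ is non-trivial on $\bK(X)^\bT$. As $v$ is $\bT$-invariant, $\bT\times\bG_m$ acts on the central fiber $X_0=\Proj\gr_vR$ of its test configuration, and $X_0$ is integral.

A $\bT$-eigenfunction $f\in\bK(X)^\times$ of weight $\lambda$ is a quotient of two eigenvectors in some $R_j$. It therefore gives an eigenfunction on $X_0$ of weight $(\lambda,v(f))$. These weights span a lattice of rank $\dim\bT+1$, so $\bT\times\bG_m$ acts with finite kernel. Replacing the pair thus increases $\dim\bT$.

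After at most two such replacements, every lc place is trivial on $\bK(X)^\bT$. Then $\dim\bT\geq1$, since the pair is not klt. If $\dim\bT=2$, the pair is toric and hence defined over $\bk$. Otherwise $\bT=\bG_m$ and the only lc places are $v_\pm$, so the pair has Type II.

\medskip\noindent\emph{Step 2: Cutting at weight zero.}
Write $R_j=\bigoplus_\lambda R_{j,\lambda}$ for the weight decomposition, and apply Theorem \ref{t:tc}(1) to $v_+$ and $v_-$ together. The filtration is
\[
F^\mu R_j=\bigoplus_{-|\lambda|\geq\mu}R_{j,\lambda}.
\]
So $\gr_FR$ is obtained from $R$ by setting to zero all products of an element of positive weight with an element of negative weight. Hence each irreducible component of $X_0$ is $\Proj R_{\lambda\geq0}$ or $\Proj R_{\lambda\leq0}$. The torus $\bT$ acts non-trivially on it, because its invariant rational functions lie in $\bK(E)$.

The section $1\in R_{1,0}$ defines $qD$ and vanishes on no component of $X_0$, so its zero set on $X_0$ is $\Supp D_0$. Therefore, on each component of $X_0\setminus\Supp D_0$, the regular functions have only non-negative or only non-positive weights. The same then holds on the normalization. After replacing the pair, dividing $\bT$ by a finite subgroup, and possibly inverting the action, we may assume that
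\begin{equation}\label{e:onesided}
R_{j,\lambda}=0\quad\text{for all }\lambda<0.
\end{equation}

\medskip\noindent\emph{Step 3: The pair is now defined over $\bk$.}
We apply Lemma \ref{l:Gm} to the new pair. Its source $(E,\Delta)$ is the base change of a pair $(E',\Delta')$ over $\bk$. For an invariant prime divisor $P\subset X$, let $(p,a_P,b_P)$ be the data of $\ord_P$ in \eqref{e:val}. For $f\in\bK(E)^\times$, we have $fu^\lambda\in R_{j,\lambda}$ if and only if
\begin{equation}\label{e:ineq}
a_P\ord_p(f)+b_P\lambda+jq\coeff_PD\geq0\quad\text{for all such }P.
\end{equation}
Only finitely many $P$ lie over a given point $p$, and at least one does because $R_{1,0}$ is finite dimensional.

Suppose $P$ lies over $p\notin\Supp\Delta$. Then $1\leq a_P=A_{X,B+D}(P)\leq1$, so $a_P=1$ and $P\not\subset\Supp(B+D)$. Let $b_p$ be the least $b_P$ among the $P$ over $p$, and set
\[
Q:=\sum_{p\notin\Supp\Delta}b_p\,p.
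\]
This is a finite sum, as $b_P=\ord_P(u)$. By \eqref{e:onesided} we need only consider $\lambda\geq0$, and then the conditions \eqref{e:ineq} over $p$ reduce to $\ord_p(f)+\lambda b_p\geq0$. Hence every nonzero $R_{j,\lambda}$ has the form
\begin{equation}\label{e:pieces}
R_{j,\lambda}=H^0(E,\cO_E(\lambda Q+Q_{j,\lambda}))\,u^\lambda
\end{equation}
for an integral divisor $Q_{j,\lambda}$ supported on $\Supp\Delta$.

Replacing $u$ by $gu$ with $g\in\bK(E)^\times$ adds $\dv(g)$ to $Q$ away from $\Supp\Delta$. If $\Delta\neq0$, then $E\simeq\bP^1$ and we can arrange that $Q=0$. If $\Delta=0$, then $E$ has genus one. In this case $d:=\deg Q>0$, since otherwise all $R_{j,\lambda}$ have dimension at most one and $X$ has no non-constant invariant function. So we can arrange that $Q=d\cdot o$ for a point $o\in E$. After composing $E\simeq E'_\bK$ with a translation, $o$ is a $\bk$-point.

In both cases, the divisors in \eqref{e:pieces} are supported on $\bk$-points. So each $R_j$ is spanned by elements of $\bk(E')(u)$, and $X$ is the base change of a surface with function field $\bk(E')(u)$. Each component of $B+D$ is $v_+$, $v_-$, or a valuation \eqref{e:val} with $p\in\Supp\Delta$. Thus $B$ and $D$ are defined over $\bk$ as well.
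\end{proof}

\section{Asymptotically good moduli spaces}\label{s:agm}

In this section, we deduce Theorem \ref{t:main}, following the outline of \cite[Sections 3 and 6]{BL24}.

Choose a multiple $N'\geq2$ of $N$ such that $N'D$ is a very ample Cartier divisor for all pairs in a dense open substack $\cM^\circ\subset\cM$ of finite type. Set $\cS=\cS(\chi,N')$. By Lemma \ref{l:marking}, there is a finite morphism $\cM^{\CY}\to\cS$. Let $\cZ\subset\cS$ be its image, and let $\cM_m\subset\cM^{\CY}$ and $\cZ_m\subset\cZ$ be the preimages of $\cS_m$. By Theorems \ref{t:Sm} and \ref{t:gms}(2), these have good moduli spaces
\[
M_m\longrightarrow Z_m\subset S_m,
\]
where the arrow is finite and surjective and $Z_m$ is closed in $S_m$.

By Theorems \ref{t:gms}(3) and \ref{t:source}(1), points of these spaces have a well-defined source and type. We indicate the loci of each type by superscripts; those labelled I and I+II are open. By Theorem \ref{t:source}(2), $\cZ_m$ contains all pairs of Type I or II in $\cZ$ once $m\gg0$. So uniqueness of good moduli spaces gives
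\begin{equation}\label{e:I+II}
Z_m^{\rm I+II}\simeq Z_n^{\rm I+II}\quad\text{and}\quad M_m^{\rm I+II}\simeq M_n^{\rm I+II}\qquad\text{for }n\geq m\gg0.
\end{equation}

\subsection{Properness and stabilization}

\begin{prop}\label{p:proper}
For $m\gg0$, the spaces $Z_m$ and $M_m$ are proper.
\end{prop}

\begin{proof}
Let $(X,B+D)$ be in $\cM^\circ(\bk)$. The divisors $H\in|N'D|$ for which $(X,B+\frac1{N'}H)$ is slc form an irreducible open set containing $N'D$. For general $H$, the pair $(X,B+H)$ is slc by Bertini's theorem, so $(X,B+\frac1{N'}H)$ lies in $\cS^{\KSBA}:=\cS\cap\cP^{\KSBA}$. Hence $\cZ$ is contained in the closure of $\cS^{\KSBA}$.

By Theorem \ref{t:KKSBA}, $\cS^{\KSBA}$ has a proper good moduli space and lies in $\cS_m$ for $m\gg0$. Its image in the separated space $S_m$ is therefore closed and proper. This image contains $Z_m$.
\end{proof}

\begin{thm}[Stabilization]\label{t:stab}
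For $m\gg0$, the morphism $M_m\to M_{m+1}$ is an isomorphism.
\end{thm}

\begin{proof}
Take $m\gg0$ and $n\geq m$. The map $M_m\to M_n$ is proper and dominant, hence surjective, and it preserves types. Lift the geometric generic point of each irreducible component of $M_m^{\rm III}$ to a pair. These pairs degenerate to $\bk$ by Theorem \ref{t:key}. By Lemma \ref{l:criterion}, each of the finitely many components is then contracted to a point in $Z_n$ for $n\gg0$, and hence also in $M_n$.

So the sets $M_n^{\rm III}$ are eventually finite, and the surjections between them are eventually bijections. Together with \eqref{e:I+II}, this shows that $M_n\to M_{n+1}$ is proper and bijective on $\bk$-points for $n\gg0$. Both spaces are seminormal, being good moduli spaces of seminormal stacks \cite[Lemma 13.7]{ABB}. Since we are in characteristic $0$, the map is an isomorphism.
\end{proof}

\subsection{Hodge line bundle}

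\begin{thm}[Ampleness]\label{t:ample}
For $m\gg0$, the Hodge line bundle is ample on $Z_m$ and on $M_m$.
\end{thm}

\begin{proof}
As $M_m\to Z_m$ is finite, it suffices to consider $Z_m$. By Theorem \ref{t:source}(3) and the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol90}, we must show that each source occurs at only finitely many points. In Type I, this holds because a given boundary has finitely many decompositions $B+D$ with coefficients in $\frac1{N'}\bZ$. In Type III, it was shown in the proof of Theorem \ref{t:stab}.

Suppose that infinitely many points have the same Type II source $(E,\Delta)$. Take their preimage in a finite type atlas of $\cZ^{\rm I+II}$. Its closure has an irreducible component $T$ such that $T\to Z_m^{\rm I+II}$ is not constant, and the fibers with source $(E,\Delta)$ are dense in $T$.

After replacing $T$ by a generically finite cover of an open subset, we can spread out a normalization, a dlt modification, and a minimal lc center of the geometric generic fiber. This gives a family over $T$ whose fibers are the sources. The scheme of isomorphisms between this family and $(E,\Delta)\times T$ is of finite type and dominates $T$. So the source of the geometric generic fiber is defined over $\bk$. By Theorem \ref{t:key} and Lemma \ref{l:criterion}, $T\to Z_n$ is constant for $n\gg0$. This contradicts \eqref{e:I+II}.
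\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $M^{\CY}:=M_m$ for $m\gg0$. It is seminormal, and it is projective by Proposition \ref{p:proper} and Theorem \ref{t:ample}. By Theorem \ref{t:stab}, the good moduli space morphisms $\cM_n\to M_n\simeq M^{\CY}$ for $n\geq m$ glue to an asymptotically good moduli space $\phi:\cM^{\CY}\to M^{\CY}$.

(1) The universal property holds for each $\cM_n\to M^{\CY}$, and by uniqueness the resulting factorizations agree.

(2) The map $\cM_m(\bk)\to M^{\CY}(\bk)$ is already surjective. Two pairs with the same image are S-equivalent by Theorem \ref{t:gms}(3). Conversely, a test configuration of a pair in $\cM$ lies in $\cM$, and it lifts to $\cM^{\CY}$ because $\Theta$ is smooth. So it lies in some $\cM_n$, and its fibers have the same image under $\phi$.

(3) The substacks $\cM^{\K}$ and $\cM^{\KSBA}$ are the preimages of $\cP^{\K}$ and $\cP^{\KSBA}$ under a finite morphism. By Theorems \ref{t:KKSBA} and \ref{t:gms}(2), they are open, lie in $\cM_m$ for $m\gg0$, and have projective good moduli spaces. The universal property gives the two morphisms, which are projective since all three spaces are.

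A klt pair clearly lies in $\cM^{\KSBA}$. It also lies in $\cM^{\K}$ by Tian's criterion \cite{Xu25}. Indeed, the $\alpha$-invariant of $(X,B+(1-\varepsilon)D)$ is at least $\varepsilon^{-1}$ times the global lc threshold of $D$ on the klt pair $(X,B+D)$, and this threshold is positive. The klt locus of $\cM^{\CY}$ is the preimage of the open set $M_m^{\rm I}$. Hence $M_m^{\rm I}$ and its preimages in $M^{\K}$ and $M^{\KSBA}$ are good moduli spaces of the same stack, and so they are isomorphic. If the klt locus is dense, then these three open sets are dense and the morphisms are birational.

(4) This is Theorem \ref{t:ample}.
\end{proof}

\end{document}
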